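\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{restateA}{Theorem \ref{thm:cohopf}}
\newtheorem*{restateB}{Theorem \ref{thm:torsion}}
\newtheorem*{restateC}{Theorem \ref{thm:regular}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KO}{\mathcal{O}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}

\begin{document}

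\title{Characterizations of Co-Hopfian Groups and of\\ Groups with Regular Endomorphism Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A group is co-Hopfian if it is not isomorphic to a proper subgroup of itself. We prove that the countable co-Hopfian abelian groups form a complete co-analytic set, with a $\Pi^1_1$ $m$-complete index set. This answers a question of Paolini and Shelah. We also find exactly which torsion subgroups allow this complexity. The same construction applies to Fuchs's problem of describing the abelian groups whose endomorphism ring is von Neumann regular. We characterize the countable ones and prove that the characterization is optimal: the index set is $m$-complete among the sets which are co-c.e.\ in Kleene's $\KO$.
\end{abstract}

\section{Introduction}

In 1944, Baer \cite{Baer44} began the study of abelian groups which are not isomorphic to any of their proper subgroups. Such groups are now called \emph{co-Hopfian}; equivalently, every injective endomorphism is onto. Which countable abelian groups have this property? In the torsion-free case they are the groups $\Q^n$, and Beaumont and Pierce \cite{BP59} showed that no countably infinite reduced $p$-group is co-Hopfian. The difficulty lies with mixed groups.

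From here on, groups are abelian unless we say otherwise. We write $E(G)$ for the endomorphism ring of $G$, $t(G)$ for its torsion subgroup, $G_p$ for the $p$-component of $t(G)$, and $G[p]$ for the kernel of multiplication by $p$. ``Almost all'' means all but finitely many. There is a strong necessary condition for being co-Hopfian.

\begin{theorem}[Paolini and Shelah, Theorem 1.7 of \cite{PS23}]\label{thm:PS}
If $G$ is countable, reduced, and co-Hopfian, then each $G_p$ is finite and $G$ embeds in $\prod_p G_p$.
\end{theorem}

\noindent This condition is not sufficient, even when $G/t(G)$ is divisible and every $G_p$ has order at most $p$ (see Section 2 of \cite{DK26}). One would like to know whether some further condition completes it to a characterization.

Logic gives this question a precise meaning. The \emph{index set} of a property is the set of indices of the computable groups which have it. One can also regard the property as a subset of the Polish space $\mathrm{AB}_\omega$ of groups with domain $\omega$. The definition of co-Hopfian has one universal quantifier over functions, so the index set is $\Pi^1_1$ and the subset of $\mathrm{AB}_\omega$ is co-analytic. A characterization which quantifies only over elements and integers would make the former arithmetical and the latter Borel. If these sets are complete for their classes, then nothing is simpler than the definition.

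Thomas \cite{Thomas18} asked whether the co-Hopfian groups are complete co-analytic among all countable groups, abelian or not. Paolini and Shelah \cite{PS23} proved that they are, even among nilpotent groups of class two. They proved the corresponding results for Hopfian and for rigid torsion-free abelian groups, and left the case of co-Hopfian abelian groups open \cite[Question 1.8]{PS23}. We answer their question.

\begin{theorem}\label{thm:cohopf}
The co-Hopfian groups are complete co-analytic in $\mathrm{AB}_\omega$, and their index set is $\Pi^1_1$ $m$-complete. Both statements remain true for the groups lying between $\bigoplus_p \Z/p\Z$ and $\prod_p \Z/p\Z$.
\end{theorem}

\noindent In fact, fixing the torsion subgroup never helps, except when it makes the problem trivial.

\begin{theorem}\label{thm:torsion}
Let $K$ be a countable torsion group, and let $\mathcal{C}_K$ be the set of co-Hopfian $G \in \mathrm{AB}_\omega$ with $t(G) \cong K$. If every $K_p$ is a finite direct sum of cyclic and Pr\"ufer groups, and infinitely many $K_p$ are not divisible, then $\mathcal{C}_K$ is complete co-analytic. Otherwise each member of $\mathcal{C}_K$ is isomorphic to $K \oplus \Q^n$ for some finite $n$, and $\mathcal{C}_K$ is Borel.
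\end{theorem}

Our second subject is an older problem. A ring is (von Neumann) \emph{regular} if for each $a$ there is $b$ with $aba = a$. Problem 50 of Fuchs's 1958 book \cite{Fuchs58} asks for a description of the groups $G$ with $E(G)$ regular. Rangaswamy \cite{Rangaswamy67} and Fuchs and Rangaswamy \cite{FR68} settled the torsion case and the non-reduced case, and showed that the remaining groups lie between $\bigoplus_p G[p]$ and $\prod_p G[p]$. Glaz and Wickless \cite{GW94} treated those of finite torsion-free rank, and Misyakov \cite{Misyakov16} gave further necessary and sufficient conditions in the reduced case. To our knowledge the complexity of the problem has not been determined. The definition has the form ``for every endomorphism there is an endomorphism'', which is $\Pi^1_2$. We give a simpler criterion for countable groups.

\begin{definition}
Suppose that $G = G[p] \oplus pG$ for every prime $p$, and let $x(p)$ be the component of $x$ in $G[p]$. For a finite set $F \subseteq G$, let $\supp F$ be the set of $p$ such that $x(p) \neq 0$ for some $x \in F$. Let $I_F$ be the two-sided ideal of those $u \in E(G)$ which kill $G[p]$ for almost all $p \in \supp F$.
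\end{definition}

\begin{theorem}\label{thm:char}
Let $G$ be countable. Then $E(G)$ is regular if and only if $G = G[p] \oplus pG$ for every prime $p$, and one of the following holds:
\begin{enumerate}[(i)]
\item $G = t(G) + \bigcap_p pG$.
\item $\bigcap_p pG = 0$, and for every finite $F \subseteq G$:
\begin{enumerate}[(a)]
\item there is a finite $F' \subseteq G$ such that $\{y(p) \mid y \in F'\}$ spans $G[p]$ for almost all $p \in \supp F$, and
\item the ring $E(G)/I_F$ is regular.
\end{enumerate}
\end{enumerate}
\end{theorem}

\noindent The splitting condition and case (i) are due to Fuchs and Rangaswamy. The point of (a) is that it makes the rings in (b) countable, although $E(G)$ usually has size continuum. Still, (b) refers to endomorphisms, and one might hope to do better. The next theorem shows that one cannot. Call a set $\Pi^0_1(\KO)$ if its complement is c.e.\ in Kleene's $\KO$. This class properly contains both $\Pi^1_1$ and $\Sigma^1_1$, and it is contained in $\Delta^1_2$.

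\begin{theorem}\label{thm:regular}
The index set of the groups with regular endomorphism ring is $\Pi^0_1(\KO)$ $m$-complete, and the same holds relative to any oracle. The corresponding subset of $\mathrm{AB}_\omega$ is neither analytic nor co-analytic.
\end{theorem}

\noindent The upper bound comes from Theorem \ref{thm:char}. Together, the two theorems settle Fuchs's problem for countable groups, in the sense that they give a characterization of the least possible complexity. We make no claim about uncountable groups.

Our method comes from the work of Harrison-Trainor and Ho \cite{HTH19} on cancellable groups. Building on Riggs \cite{Riggs15}, they code a tree into a torsion-free group, and they record each link between generators by divisibility by an \emph{infinite set} of primes. If the tree is well-founded then every endomorphism is a scalar, while a path produces endomorphisms which destroy the property under study. We cannot use divisibility, because $G/t(G)$ is divisible in all of the groups that matter here. But we can still use infinite sets of primes. For $x \in G \subseteq \prod_p G_p$, the statement that $x$ vanishes at almost all primes of an infinite set depends only on $x$ modulo torsion, and it is preserved by endomorphisms. These statements will be our links.

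To control the endomorphisms we also use algebraically independent elements, an idea which goes back to Corner \cite{Corner63}. Endomorphism rings of mixed groups modulo maps with torsion image have been studied in finite rank in \cite{GW94,AGW95}. Uncountable co-Hopfian mixed groups with few endomorphisms are built in \cite{AGS23} by set-theoretic methods.

\section{Background on Trees and Regular Rings}

A \emph{tree} is a non-empty subset of $\omega^{<\omega}$ which is closed under initial segments. It is \emph{ill-founded} if it has an infinite path, and \emph{well-founded} otherwise. The well-founded trees form a complete co-analytic set \cite[Theorem 27.1]{Kechris95}. By Kleene's normal form theorem, a set $U \subseteq \omega$ is $\Pi^1_1$ if and only if there are uniformly computable trees $T_n$ such that $n \in U$ exactly when $T_n$ is well-founded. This gives a normal form for $\Pi^0_1(\KO)$.

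\begin{lemma}\label{lem:normal}
A set $U \subseteq \omega$ is $\Pi^0_1(\KO)$ if and only if there are uniformly computable trees $S_{n,k}$ and $T_{n,k}$ such that
\[ n \in U \Longleftrightarrow (\forall k)\ [\,\text{$S_{n,k}$ is well-founded or $T_{n,k}$ is ill-founded}\,]. \]
\end{lemma}
\begin{proof}
The condition in brackets is decidable from $\KO$. Conversely, suppose that the complement of $U$ is the domain of a machine with oracle $\KO$. Then $n \in U$ if and only if, for every $k$ coding a halting computation on input $n$, either some query answered ``no'' is in $\KO$ or some query answered ``yes'' is not in $\KO$. The first alternative is $\Pi^1_1$ and the second is $\Sigma^1_1$, uniformly in $n$ and $k$.
\end{proof}

A two-sided ideal $I$ of a ring $R$ is \emph{regular} if for each $a \in I$ there is $b \in R$ with $aba = a$. We will use McCoy's identity: if $a' = a - aba$, then for every $c$,
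\begin{equation}\label{eq:mccoy}
a\,\bigl(b + (1-ba)c(1-ab)\bigr)\,a = aba + a'ca'.
\end{equation}
The following lemma is an immediate consequence.

\begin{lemma}[see Lemma 1.3 of \cite{Goodearl79}]\label{lem:ext}
A ring $R$ with a two-sided ideal $I$ is regular if and only if both $I$ and $R/I$ are regular.
\end{lemma}

\noindent Recall also that the endomorphism ring of a vector space is regular, and that a product of rings is regular if and only if each factor is.

\section{Subgroups of Products of Cyclic Groups}\label{sec:real}

In this section we turn a family of spaces of functions into a group whose endomorphisms we can describe. Fix the following data.
\begin{itemize}
\item A countable set $X$, which is the union of non-empty sets $X_0 \subseteq X_1 \subseteq \cdots$.
\item A set of primes $P$, partitioned into infinite sets $P_x$ for $x \in X$. We write $\xi(p) = x$ when $p \in P_x$, and we put $P^{(n)} = \bigcup_{x \in X_n} P_x$.
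\item An exponent $e_p \geq 1$ for each $p \in P$. We write $C_p = \Z/p^{e_p}\Z$.
\item An integer $d \geq 1$ and, for each $n$, a countable $\Q$-vector space $M_n$ of functions $X_n \to \Q[w]^d$, each of which has finite range. Here $w$ is an indeterminate.
\end{itemize}
We assume that each $M_n$ has a \emph{frame}: a function $\Phi_n \colon X_n \to \GL_d(\Q)$ whose columns belong to $M_n$. The ring that we want to realize is
\[ R = \{ f \colon X \to \Mat_d(\Q[w]) \mid (f \res X_n) M_n \subseteq M_n \text{ for all $n$} \}, \]
with pointwise operations. If $f \in R$, then $f \res X_n = (f\Phi_n)\Phi_n^{-1}$ has finite range.

We first need a way to evaluate polynomials at primes. Let $\lambda_0(p) = p$ and $\lambda_{k+1}(p) = \max(1, \lfloor \log_2 \lambda_k(p) \rfloor)$. Thus $1 \leq \lambda_k(p) < p$ for $k \geq 1$. Let $B = \Q[w,z_0,z_1,\ldots]$. Given $\alpha \in B$, substitute $\lambda_1(p)$ for $w$ and $\lambda_{n+2}(p)$ for $z_n$, and let $\alpha[p] \in C_p$ be the residue of the result. If $p$ divides the denominator of a coefficient of $\alpha$, we instead put $\alpha[p] = 0$. Note that $w[p]$ and $z_n[p]$ are always units.

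\begin{lemma}\label{lem:generic}
If $\alpha \in B$ is non-zero, then $\alpha[p] \neq 0$ for almost all $p \in P$.
\end{lemma}
\begin{proof}
We may assume that $\alpha$ has integer coefficients. As $p \to \infty$, each $\lambda_k(p)$ tends to infinity, and each fixed power of $\lambda_{k+1}(p)$ is $o(\lambda_k(p))$. So the lexicographically greatest monomial of $\alpha$ dominates the others, and the integer obtained by the substitution is non-zero for large $p$. This integer is bounded by a polynomial in $\log p$, so for large $p$ it is not divisible by $p$.
\end{proof}

If $v$ is a function on $X$ whose values are vectors or matrices over $B$, define $\widehat{v}(p) = v(\xi(p))[p]$ for $p \in P$, evaluating entrywise. Functions on $X_n$ are extended to $X$ by zero. For functions which have finite range on $X_n$, we have two rules.
\begin{enumerate}[(H1)]
\item At almost all $p \in P^{(n)}$, the map $v \mapsto \widehat{v}(p)$ respects sums and products.
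\item If $\widehat{v}(p) = \widehat{v'}(p)$ for almost all $p \in P^{(n)}$, then $v = v'$ on $X_n$.
\end{enumerate}
The first holds because only finitely many denominators are involved. The second follows from Lemma \ref{lem:generic}, because each $P_x$ is infinite.

Now let
\[ V = \sum_n z_n M_n \qquad\text{and}\qquad G = \Bigl\{ \widehat{v} + s \ \Bigm|\ v \in V,\ s \in \bigoplus_{p \in P} C_p^d \Bigr\} \subseteq \prod_{p \in P} C_p^d. \]
Each $v \in V$ has finite range and vanishes outside of some $X_n$. The entries of its values are linear forms in the $z_i$ over $\Q[w]$, and the coefficient of $z_n$ in $v$ belongs to $M_n$. By (H1) and (H2), $G$ is a countable group with $t(G) = \bigoplus_p C_p^d$ and $G/t(G) \cong V \neq 0$.

\begin{proposition}\label{prop:real}
The endomorphisms of $G$ are the coordinatewise maps $u = (u_p)_{p \in P}$, with $u_p \in \Mat_d(C_p)$, for which there is $f \in R$ such that
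\begin{equation}\label{eq:rep}
\text{for every $n$,}\qquad u_p = \widehat{f}(p) \text{ for almost all } p \in P^{(n)}.
\end{equation}
This $f$ is unique, and $u$ acts on $G/t(G) \cong V$ as multiplication by $f$. The map $\theta(u) = f$ is a surjective ring homomorphism $E(G) \to R$. If every $e_p$ is $1$, then $E(G)$ is regular if and only if $R$ is.
\end{proposition}
\begin{proof}
Suppose that $u$ and $f \in R$ satisfy \eqref{eq:rep}. If $v \in V$ then $fv \in V$, and $u\widehat{v}$ agrees with $\widehat{fv}$ at almost all $p$. So $u$ is an endomorphism of $G$, and it induces multiplication by $f$.

Conversely, let $u \in E(G)$. For $p \in P$ we have $G = C_p^d \oplus G'$, where $G' = \{g \in G \mid g(p) = 0\}$. Since $G'$ is an extension of $\bigoplus_{q \neq p} C_q^d$ by $V$, it is $p$-divisible, and so $G' = p^{e_p}G$. Both summands are therefore fully invariant, and $u$ acts coordinatewise by matrices $u_p$.

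The columns of $z_n\Phi_n$ are in $V$. Applying $u$ to the corresponding elements of $G$, we get a matrix function $\Psi_n$, with columns in $V$, such that $u_p \widehat{z_n\Phi_n}(p) = \widehat{\Psi_n}(p)$ for almost all $p$. Let $L_n = \Psi_n\Phi_n^{-1}$ on $X_n$. Then $L_n$ has finite range, its entries are linear forms in the $z_i$ over $\Q[w]$, and
\[ z_n[p]\, u_p = \widehat{L_n}(p) \qquad \text{for almost all } p \in P^{(n)}. \]
Comparing this with the same equation for $n+1$ and using (H2), we get $z_{n+1}L_n = z_nL_{n+1}$ on $X_n$. So $z_n$ divides every entry of $L_n$. As these entries are linear forms, $L_n = z_nf_n$ for some $f_n \colon X_n \to \Mat_d(\Q[w])$ with finite range. Cancelling the unit $z_n[p]$ gives $u_p = \widehat{f_n}(p)$ for almost all $p \in P^{(n)}$. By (H2), the $f_n$ are the restrictions of a single function $f$, and $f$ satisfies \eqref{eq:rep}.

To see that $f \in R$, let $v \in M_n$. The element $u\,\widehat{z_nv}$ of $G$ agrees with $\widehat{z_nfv}$ at almost all $p$. By (H2), $z_nfv \in V$, and taking the coefficient of $z_n$ gives $fv \in M_n$.

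The uniqueness of $f$ follows from (H2), and $\theta$ is a homomorphism by (H1). It is onto because we may take $u_p = \widehat{f}(p)$ for all $p$. Finally, suppose that every $e_p$ is $1$, and let $u \in \ker\theta$. Choose matrices $u'_p$ with $u_pu'_pu_p = u_p$, taking $u'_p = 0$ whenever $u_p = 0$. Then $u'$ satisfies \eqref{eq:rep} with $f = 0$, so $u' \in E(G)$ and $uu'u = u$. Thus $\ker\theta$ is regular, and Lemma \ref{lem:ext} applies.
\end{proof}

\begin{remark}\label{rem:eff}
The construction is effective. Suppose that $X$, the sets $X_n$, the set $P$, the map $\xi$, and the exponents are computable. Suppose also that the $M_n$ are uniformly computable vector spaces in which we can evaluate each function and list its finite range. Each element of $G$ is $\widehat{v} + s$ for a unique pair $(v,s)$. The correction $\widehat{v} + \widehat{v'} - \widehat{v+v'}$ is supported on the primes which divide a denominator occurring in the range of $v$ or of $v'$, so we can compute it. Hence we uniformly obtain a computable copy of $G$ with domain $\omega$. This works relative to any oracle.
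\end{remark}

\section{The Co-Hopfian Property}

We begin by coding a tree into a class of functions. Let
\[ Y = \{ (k,F) \mid k \in \omega \text{ and $F$ is a finite subset of } \omega^k \}, \qquad Y_n = \{ (k,F) \in Y \mid k \leq n \}. \]
The set $Y_0$ has two points, $\zero = (0,\varnothing)$ and $\one = (0,\{\langle\rangle\})$. For $\sigma \in \omega^n$, define $\chi_\sigma \colon Y_n \to \{0,1\}$ by
\[ \chi_\sigma(k,F) = 1 \Longleftrightarrow \sigma \res k \in F. \]
Then $\chi_\sigma(\zero) = 0$ and $\chi_\sigma(\one) = 1$.

\begin{definition}
Let $T$ be a tree. A function on $Y_n$ is \emph{$T$-simple} if it has the form $\gamma(\chi_{\sigma_1},\ldots,\chi_{\sigma_r})$, where $r \geq 0$, the $\sigma_i$ are distinct nodes of $T$ of length $n$, and $\gamma$ is any function on $\{0,1\}^r$. A function on $Y$ is \emph{$T$-simple} if its restriction to each $Y_n$ is.
\end{definition}

The $T$-simple functions on $Y_n$ have finite range and are closed under pointwise operations. Each is given by a finite table. Every element of $\{0,1\}^r$ occurs as a value of $(\chi_{\sigma_1},\ldots,\chi_{\sigma_r})$ at some point $(n,F)$, so we can read off the range from the table and decide when two tables give the same function.

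\begin{lemma}\label{lem:tree}
If $T$ is well-founded, then every $T$-simple function on $Y$ is constant. If $T$ is ill-founded, then there is a $T$-simple $\chi \colon Y \to \{0,1\}$ with $\chi(\zero) = 0$ and $\chi(\one) = 1$.
\end{lemma}
\begin{proof}
If $\pi$ is a path through $T$, let $\chi$ be the union of the functions $\chi_{\pi \res n}$.

Now let $f$ be $T$-simple on $Y$. Call $\sigma \in \omega^n$ \emph{active} if $f(n,F) \neq f(n,F \cup \{\sigma\})$ for some finite $F \subseteq \omega^n$. An active node must occur in any expression for $f \res Y_n$, so it is in $T$. We show that every active node $\sigma \in \omega^n$ has an active child.

Write $f \res Y_{n+1} = \gamma(\chi_{\tau_1},\ldots,\chi_{\tau_r})$. For a finite $F \subseteq \omega^n$, let $F^+ = \{\tau_i \mid \tau_i \res n \in F\}$. Each $\chi_{\tau_i}$ takes the same value at $(n,F)$ and at $(n+1,F^+)$, so
\begin{equation}\label{eq:up}
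f(n,F) = f(n+1,F^+).
\end{equation}
If $F$ witnesses that $\sigma$ is active, then $f(n+1,F^+) \neq f(n+1,(F \cup \{\sigma\})^+)$. The set $(F \cup \{\sigma\})^+$ is obtained from $F^+$ by adding finitely many children of $\sigma$. Add them one at a time. One of them changes the value of $f$, and that child is active.

So if $T$ is well-founded, then no node is active, and $f(n,F) = f(n,\varnothing)$ for all $n$ and $F$. By \eqref{eq:up}, $f(n,\varnothing)$ does not depend on $n$.
\end{proof}

We prove Theorem \ref{thm:torsion} first, since Theorem \ref{thm:cohopf} is a special case of its proof.

\begin{restateB}
Let $K$ be a countable torsion group. If every $K_p$ is a finite direct sum of cyclic and Pr\"ufer groups, and infinitely many $K_p$ are not divisible, then $\mathcal{C}_K$ is complete co-analytic. Otherwise each member of $\mathcal{C}_K$ is isomorphic to $K \oplus \Q^n$ for some finite $n$, and $\mathcal{C}_K$ is Borel.
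\end{restateB}

\begin{proof}
By Scott's isomorphism theorem, the condition $t(G) \cong K$ is Borel. So $\mathcal{C}_K$ is always co-analytic. Assume first that $K$ satisfies the two hypotheses. For each tree $T$ we build a group $H_T$, with torsion subgroup $K$, which is co-Hopfian if and only if $T$ is well-founded.

\paragraph{Construction} Let $P$ be the set of primes for which $K_p$ is not divisible. For $p \in P$, choose a non-zero cyclic summand $C_p = \Z/p^{e_p}\Z$ of $K_p$, and write $K = K' \oplus \bigoplus_{p \in P} C_p$. Partition $P$ into infinite sets indexed by $Y$. We apply Section \ref{sec:real} with $X_n = Y_n$, $d = 1$, and
\[ M_n = \{ v \colon Y_n \to \Q[w] \mid \text{$v$ is $T$-simple and } v(\zero) \in \Q \}. \]
The constant function $1$ is a frame. Since $M_n$ is a ring containing $1$,
\[ R = \{ f \colon Y \to \Q[w] \mid \text{$f$ is $T$-simple and } f(\zero) \in \Q \}. \]
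Let $G_T$ be the resulting group, and let $H_T = G_T \oplus K'$. By Remark \ref{rem:eff}, a copy of $H_T$ with domain $\omega$ is uniformly computable from $T$ and a fixed oracle describing $K$. So the map $T \mapsto H_T$ is continuous.

\paragraph{Verification} We consider the two kinds of tree separately.

\begin{claim}\label{cl:wf}
If $T$ is well-founded, then $H_T$ is co-Hopfian.
\end{claim}
\begin{proof}
By Lemma \ref{lem:tree}, $R = \Q$. Let $\phi$ be an injective endomorphism of $H_T$. Each $K_p$ satisfies the descending chain condition on subgroups, so $\phi$ maps $K_p$ onto itself. Thus $\phi(K) = K$.

Let $u \in E(G_T)$ be the restriction of $\phi$ to $G_T$ followed by the projection onto $G_T$. Then $\phi$ and $u$ induce the same map on $H_T/K \cong G_T/t(G_T) \cong V$. By Proposition \ref{prop:real}, this map is multiplication by a rational number. That number is not zero, because $\phi$ is injective and $H_T$ has elements of infinite order. So $\phi$ is onto modulo $K$, and hence it is onto.
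\end{proof}

\begin{claim}\label{cl:if}
If $T$ is ill-founded, then $H_T$ is not co-Hopfian.
\end{claim}
\begin{proof}
Take $\chi$ from Lemma \ref{lem:tree}, and let $f = 1 + (w-1)\chi \in R$. Define $u \in E(G_T)$ by $u_p = \widehat{f}(p)$. Each $u_p$ is $1$ or $w[p]$, and so is a unit of $C_p$. Hence $u$ is injective. If $u$ were onto, it would be a unit of $E(G_T)$, and $f = \theta(u)$ would be a unit of $R$. But $f(\one) = w$ is not a unit of $\Q[w]$. So $u \oplus \mathrm{id}_{K'}$ is injective and not onto.
\end{proof}

Thus $\mathcal{C}_K$ is complete co-analytic.

Now assume that one of the hypotheses on $K$ fails, and let $G \in \mathcal{C}_K$. Write $G = D \oplus H$ with $D$ divisible and $H$ reduced. Summands of co-Hopfian groups are co-Hopfian. So $D$ has finitely many summands $\Q$, and finitely many Pr\"ufer summands for each prime. By Theorem \ref{thm:PS}, each $H_p$ is finite. The first hypothesis on $K$ therefore holds, so the second fails, and $H_p = 0$ for almost all $p$. Then $t(H)$ is finite, and hence a summand of $H$. Its complement is torsion-free and co-Hopfian, so it is divisible, and so it is $0$. Thus $G \cong K \oplus \Q^n$. It follows that $\mathcal{C}_K$ is a countable union of isomorphism classes, each of which is Borel.
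\end{proof}

\begin{restateA}
The co-Hopfian groups are complete co-analytic in $\mathrm{AB}_\omega$, and their index set is $\Pi^1_1$ $m$-complete. Both statements remain true for the groups lying between $\bigoplus_p \Z/p\Z$ and $\prod_p \Z/p\Z$.
\end{restateA}

\begin{proof}
The upper bounds follow from the definition. For the lower bounds, take $K = \bigoplus_p \Z/p\Z$ in the preceding construction, with $K' = 0$ and a computable partition of the primes. Then $G_T$ is uniformly computable from $T$ alone. By Claims \ref{cl:wf} and \ref{cl:if}, it is co-Hopfian if and only if $T$ is well-founded.
\end{proof}

\begin{remark}
In this last construction, if $T$ is well-founded then $E(G_T)$ is commutative and, by Proposition \ref{prop:real}, regular. So any property which follows from having a commutative regular endomorphism ring, and which implies being co-Hopfian, is $\Pi^1_1$ $m$-hard. An example is being \emph{strongly co-Hopfian} (see \cite{DK26}), which means that the chain $uG \supseteq u^2G \supseteq \cdots$ stabilizes for every $u \in E(G)$. This property is $\Pi^1_1$, so it is $\Pi^1_1$ $m$-complete.
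\end{remark}

\section{The Property of Having a Regular Endomorphism Ring}

We first prove the characterization. The opening steps are those of Fuchs and Rangaswamy \cite{FR68}, and we include them for completeness.

\begin{proof}[Proof of Theorem \ref{thm:char}]
Suppose that $E(G)$ is regular, and let $p$ be a prime. There is $v \in E(G)$ with $p = p^2v$. Then $x = (x - pvx) + pvx$ shows that $G = G[p] + pG$. If $x = py$ and $px = 0$, then $x = vp^2y = 0$. So $G = G[p] \oplus pG$.

For the rest of the proof, assume that this splitting holds for every $p$. Then $pG$ is $p$-divisible and has no $p$-torsion, so $t(G) = \bigoplus_p G[p]$. Both $G[p]$ and $pG$ are fully invariant, so for $u \in E(G)$ we have $(ux)(p) = u_p(x(p))$, where $u_p$ is the restriction of $u$ to $G[p]$.

The map $x \mapsto (x(p))_p$ has kernel $D = \bigcap_p pG$, which is torsion-free and fully invariant. It is also divisible. Indeed, if $x \in D$, then $x = py$ for some $y \in pG$, and for $q \neq p$ the equation $p\,y(q) = x(q) = 0$ gives $y(q) = 0$. So we can write $G = D \oplus H$.

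If (i) holds, then $E(G) = E(D) \times \prod_p E(G[p])$, which is regular. Suppose that (i) fails and $D \neq 0$. Then $H$ has an element of infinite order, so there is a non-zero $u \in E(G)$ with $u(D) = 0$ and $u(G) \subseteq D$. For every $v$ we have $uvu = 0$, so $E(G)$ is not regular.

It remains to show that when $D = 0$, the ring $E(G)$ is regular if and only if (a) and (b) hold for all $F$. We identify $G$ with a subgroup of $\prod_p G[p]$. The torsion elements are then those of finite support, and $E(G)$ consists of the families of linear maps $(u_p)$ which carry $G$ into itself. Enumerate $G$ as $y_0,y_1,\ldots$.

\begin{claim}
If $E(G)$ is regular, then (a) and (b) hold.
\end{claim}
\begin{proof}
Quotients of regular rings are regular, which gives (b). If (a) fails for $F$, then it fails for $\{x\}$ for some $x \in F$. So we can choose distinct primes $p_k$ such that $x(p_k) \neq 0$ and $y_0(p_k),\ldots,y_k(p_k)$ do not span $G[p_k]$. Let $u_{p_k}$ be a linear map which kills these vectors and whose image is the line spanned by $x(p_k)$. Let $u_p = 0$ for all other $p$. Each $uy_i$ has finite support, so $u$ is an endomorphism with $u(G) \subseteq t(G)$.

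Suppose that $uvu = u$. Then $u_{p_k}v_{p_k}$ fixes the image of $u_{p_k}$, so $(uvx)(p_k) = x(p_k) \neq 0$ for all $k$. This contradicts $uvx \in t(G)$.
\end{proof}

\begin{claim}
If (b) holds for all $F$, then $E(G)$ is regular.
\end{claim}
\begin{proof}
Let $F_n = \{y_0,\ldots,y_n\}$, $U_n = \supp F_n$, and $I_n = I_{F_n}$. The sets $U_n$ increase, their union contains every $p$ with $G[p] \neq 0$, and the ideals $I_n$ decrease. We will use the following observation.
\begin{itemize}
\item[$(*)$] Let $v = (v_p)$ be a family of linear maps which, for each $n$, agrees with some endomorphism of $G$ at almost all $p \in U_n$. Then $v \in E(G)$.
\end{itemize}
This holds because $vy_n$ differs from an element of $G$ in only finitely many coordinates.

Let $I = \bigcap_n I_n$. Given $u \in I$, choose linear maps $v_p$ with $u_pv_pu_p = u_p$, taking $v_p = 0$ whenever $u_p = 0$. By $(*)$, $v \in E(G)$. So $I$ is regular, and by Lemma \ref{lem:ext} it suffices to show that $E(G)/I$ is regular.

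Fix $u \in E(G)$. We choose endomorphisms $v^n$, where $n$ is an index, such that
\[ u - uv^nu \in I_n \qquad\text{and}\qquad v^{n+1} - v^n \in I_n. \]
We get $v^0$ from (b). Given $v^n$, let $a = u - uv^nu \in I_n$. By (b) there is $c$ with $aca \equiv a \pmod{I_{n+1}}$. Replacing $c$ by $cac$ preserves this congruence, so we may assume that $c \in I_n$. Put
\[ v^{n+1} = v^n + (1 - v^nu)\,c\,(1 - uv^n). \]
Then $v^{n+1} - v^n \in I_n$, and \eqref{eq:mccoy} gives $uv^{n+1}u = uv^nu + aca \equiv u \pmod{I_{n+1}}$.

Define $v_p = (v^m)_p$, where $m$ is least with $p \in U_m$. (If there is no such $m$, then $G[p] = 0$.) For $m \leq n$ we have $v^n - v^m \in I_m$, so $v$ agrees with $v^n$ at almost all $p \in U_n$. By $(*)$, $v \in E(G)$, and $v - v^n \in I_n$ for every $n$. Hence $u - uvu \in I$.
\end{proof}

This proves the theorem.
\end{proof}

We now show that the characterization cannot be improved.

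\begin{restateC}
The index set of the groups with regular endomorphism ring is $\Pi^0_1(\KO)$ $m$-complete, and the same holds relative to any oracle. The corresponding subset of $\mathrm{AB}_\omega$ is neither analytic nor co-analytic.
\end{restateC}

\begin{proof}
We begin with the upper bound. Being an index of a computable group is arithmetical, and so is every condition in Theorem \ref{thm:char} other than (b). Suppose that $F'$ witnesses (a) for $F$. If two endomorphisms agree on $F'$, then they agree on $G[p]$ for almost all $p \in \supp F$, so they are congruent modulo $I_F$. Thus, in the presence of (a), condition (b) says that for every $F$, every such $F'$, and every function $s \colon F' \to G$,
\begin{itemize}
\item no endomorphism of $G$ extends $s$, or
\item there are endomorphisms $u$ and $v$ such that $u$ extends $s$ and $u - uvu \in I_F$.
\end{itemize}
The first alternative is $\Pi^1_1$, the second is $\Sigma^1_1$, and the triple $(F,F',s)$ is a finite object. The oracle $\KO$ decides all of these statements, and all of the arithmetical ones, uniformly. So the index set is $\Pi^0_1(\KO)$.

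For the lower bound, we first take two trees $S$ and $T$ and build a group $G_{S,T}$ whose endomorphism ring is regular if and only if $S$ is well-founded or $T$ is ill-founded.

\paragraph{Construction} Add all strictly decreasing sequences to both trees. This does not change whether they are well-founded, and it ensures that they have nodes of every length. Let $Y'$ be a disjoint copy of $Y$, with distinguished points $\zero'$ and $\one'$, and let $X_n = Y_n \cup Y_n'$. Call a function on $X_n$ or on $X$ \emph{simple} if it is $S$-simple on the first copy and $T$-simple on the second. Let
\[ h = \begin{pmatrix} 1 & 0 \\ 0 & 2 \end{pmatrix} \qquad\text{and}\qquad g = \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}. \]
Let $M_n$ be the space of simple functions $v \colon X_n \to \Q^2$ such that
\[ v(\zero') = v(\zero), \qquad v(\one) = h\,v(\zero), \qquad v(\one') = g\,v(\zero). \]
To get a frame, choose $\sigma \in S$ and $\tau \in T$ of length $n$. Let $\Phi_n$ be $h$ at the points of $Y_n$ where $\chi_\sigma = 1$, let it be $g$ at the points of $Y_n'$ where $\chi_\tau = 1$, and let it be the identity elsewhere.

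Let $G_{S,T}$ be the group from Section \ref{sec:real}, with $d = 2$, every $e_p = 1$, and $P$ any infinite computable set of primes. By Remark \ref{rem:eff}, it is uniformly computable from $S$, $T$, and $P$.

\paragraph{Verification} We first identify $R$. If $f \in R$, then the columns of $f\Phi_n$ are in $M_n$ for every $n$. So $f$ is a simple function $X \to \Mat_2(\Q)$ and, writing $m = f(\zero)$,
\begin{equation}\label{eq:glue}
f(\zero') = m, \qquad f(\one) = hmh^{-1}, \qquad f(\one') = gmg^{-1}.
\end{equation}
Conversely, every simple function $X \to \Mat_2(\Q)$ satisfying \eqref{eq:glue} preserves each $M_n$. Let $\rho \colon R \to \Mat_2(\Q)$ be evaluation at $\zero$.

\begin{claim}\label{cl:ker}
The kernel of $\rho$ is regular.
\end{claim}
\begin{proof}
The kernel consists of the simple functions which vanish at the four distinguished points. For each $m \in \Mat_2(\Q)$, fix $m^\dagger$ with $mm^\dagger m = m$, taking $0^\dagger = 0$. If $f \in \ker\rho$, then the function $f^\dagger(x) = f(x)^\dagger$ is also in $\ker\rho$, and $ff^\dagger f = f$.
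\end{proof}

\begin{claim}\label{cl:im}
A matrix $m$ is in the image of $\rho$ if and only if it commutes with $h$ in case $S$ is well-founded, and commutes with $g$ in case $T$ is well-founded.
\end{claim}
\begin{proof}
Let $f \in R$ and $m = f(\zero)$. If $S$ is well-founded, then $f$ is constant on $Y$ by Lemma \ref{lem:tree}, so $m = hmh^{-1}$. The same argument applies to $T$ and $g$.

Conversely, let $m$ satisfy the conditions. If $S$ is well-founded, put $f = m$ on $Y$. Otherwise, take $\chi$ from Lemma \ref{lem:tree} and put $f = m + \chi \cdot (hmh^{-1} - m)$ on $Y$. Define $f$ on $Y'$ in the same way, using $T$ and $g$. Then $f$ is simple and satisfies \eqref{eq:glue}.
\end{proof}

By Claim \ref{cl:im}, the image of $\rho$ is isomorphic to the ring in the following table.
\[
\begin{array}{c|cc}
 & T \text{ well-founded} & T \text{ ill-founded} \\ \hline
S \text{ well-founded} & \Q & \Q \times \Q \\
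S \text{ ill-founded} & \Q[\varepsilon]/(\varepsilon^2) & \Mat_2(\Q)
\end{array}
\]
Only $\Q[\varepsilon]/(\varepsilon^2)$ fails to be regular. By Claim \ref{cl:ker}, Lemma \ref{lem:ext}, and Proposition \ref{prop:real}, the ring $E(G_{S,T})$ is regular if and only if $S$ is well-founded or $T$ is ill-founded.

The map $(S,T) \mapsto G_{S,T}$ is continuous. Fixing a well-founded $T$, it reduces well-foundedness to the regularity of the endomorphism ring. Fixing an ill-founded $S$, it reduces ill-foundedness. So the corresponding subset of $\mathrm{AB}_\omega$ is neither analytic nor co-analytic.

Finally, let $U$ be $\Pi^0_1(\KO)$, and take trees $S_{n,k}$ and $T_{n,k}$ from Lemma \ref{lem:normal}. Computably partition the primes into infinite sets $Q_0,Q_1,\ldots$. Given $n$, let $A_k$ be the group $G_{S_{n,k},T_{n,k}}$ built with $P = Q_k$, and let $A = \bigoplus_k A_k$. An index for $A$ can be computed from $n$. If $k \neq l$, then $A_k$ is $p$-divisible for every $p \in Q_l$, while $\bigcap_{p \in Q_l} pA_l = 0$. Hence $\Hom(A_k,A_l) = 0$, and
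\[ E(A) = \prod_k E(A_k). \]
This ring is regular if and only if each factor is, that is, if and only if $n \in U$. Every step of the argument goes through relative to an oracle.
\end{proof}

\begin{thebibliography}{AGW95}

\bibitem[AGS23]{AGS23}
Mohsen Asgharzadeh, Mohammad Golshani, and Saharon Shelah.
\newblock Co-{H}opfian and boundedly endo-rigid mixed abelian groups.
\newblock {\em Pacific J. Math.}, 327(2):183--232, 2023.

\bibitem[AGW95]{AGW95}
U.~F. Albrecht, H.~P. Goeters, and W.~Wickless.
\newblock The flat dimension of mixed abelian groups as {$E$}-modules.
\newblock {\em Rocky Mountain J. Math.}, 25(2):569--590, 1995.

\bibitem[Bae44]{Baer44}
Reinhold Baer.
\newblock Groups without proper isomorphic quotient groups.
\newblock {\em Bull. Amer. Math. Soc.}, 50:267--278, 1944.

\bibitem[BP59]{BP59}
R.~A. Beaumont and R.~S. Pierce.
\newblock Partly transitive modules and modules with proper isomorphic submodules.
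\newblock {\em Trans. Amer. Math. Soc.}, 91:209--219, 1959.

\bibitem[Cor63]{Corner63}
A.~L.~S. Corner.
\newblock Every countable reduced torsion-free ring is an endomorphism ring.
\newblock {\em Proc. London Math. Soc. (3)}, 13:687--710, 1963.

\bibitem[DK26]{DK26}
Peter~V. Danchev and Patrick~W. Keef.
\newblock On strongly {H}opfian mixed abelian groups.
\newblock arXiv:2605.29735, 2026.

\bibitem[FR68]{FR68}
L.~Fuchs and K.~M. Rangaswamy.
\newblock On generalized regular rings.
\newblock {\em Math. Z.}, 107:71--81, 1968.

\bibitem[Fuc58]{Fuchs58}
L.~Fuchs.
\newblock {\em Abelian groups}.
\newblock Publishing House of the Hungarian Academy of Sciences, Budapest, 1958.

\bibitem[Goo79]{Goodearl79}
K.~R. Goodearl.
\newblock {\em Von {N}eumann regular rings}.
\newblock Pitman, London, 1979.

\bibitem[GW94]{GW94}
S.~Glaz and W.~Wickless.
\newblock Regular and principal projective endomorphism rings of mixed abelian groups.
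\newblock {\em Comm. Algebra}, 22(4):1161--1176, 1994.

\bibitem[HTH19]{HTH19}
Matthew Harrison-Trainor and Meng-Che Ho.
\newblock Characterizations of cancellable groups.
\newblock {\em Proc. Amer. Math. Soc.}, 147, 2019.

\bibitem[Kec95]{Kechris95}
Alexander~S. Kechris.
\newblock {\em Classical descriptive set theory}, volume 156 of {\em Graduate Texts in Mathematics}.
\newblock Springer-Verlag, New York, 1995.

\bibitem[Mis16]{Misyakov16}
V.~M. Misyakov.
\newblock Abelian groups with a regular center of the endomorphism ring.
\newblock {\em Vestn. Tomsk. Gos. Univ. Mat. Mekh.}, 2(40):33--36, 2016.

\bibitem[PS23]{PS23}
Gianluca Paolini and Saharon Shelah.
\newblock Anti-classification results for rigidity conditions in abelian and nilpotent groups.
\newblock arXiv:2303.03778, 2023.

\bibitem[Ran67]{Rangaswamy67}
K.~M. Rangaswamy.
\newblock Abelian groups with endomorphic images of special types.
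\newblock {\em J. Algebra}, 6:271--280, 1967.

\bibitem[Rig15]{Riggs15}
Kyle Riggs.
\newblock The decomposability problem for torsion-free abelian groups is analytic-complete.
\newblock {\em Proc. Amer. Math. Soc.}, 143(8):3631--3640, 2015.

\bibitem[Tho18]{Thomas18}
Simon Thomas.
\newblock Complete groups are complete co-analytic.
\newblock {\em Arch. Math. Logic}, 57:601--606, 2018.

\end{thebibliography}

\end{document}
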